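\documentclass[12pt]{amsart}
\usepackage[margin=.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Blocks with BGG resolutions]{The blocks of cyclotomic Cherednik category $\OO$ in which every simple module has a BGG resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the blocks of category $\OO$ for the rational Cherednik algebra of $G(r,1,n)$ all of whose simple modules have BGG resolutions, for every parameter with $c_0\notin\ZZ$. In type $A$ they are exactly the RoCK blocks, which answers a question of Griffeth and Norton.
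\end{abstract}

\maketitle

\section{Introduction}

The graded decomposition numbers $d_{\lambda\mu}(q)=[\Delta(\lambda):L(\mu)](q)$ of category $\OO_c$ for $G(r,1,n)$ are parabolic Kazhdan--Lusztig polynomials \cite{RSVV}, \cite{Lo}, \cite{We}. They determine the character of each simple module, and one would like to know when that character comes from a \emph{BGG resolution}, a resolution by direct sums of standard modules. Griffeth and Norton \cite{GN} showed that all simple modules in a block have one if and only if
\[\dim\Hom(\Delta(\mu),\Delta(\lambda))=[\Delta(\lambda):L(\mu)]\]
throughout the block. We call such a block \emph{tight}. Their main theorem concerns the principal block when the parameter $c_0$ has denominator $n$. They also proved that RoCK blocks of type $A$ are tight, and asked whether type $A$ has any other tight blocks. Later work \cite{BNS1}, \cite{BNS2}, \cite{FGM} resolves individual modules, chiefly unitary ones, or computes their homology.

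Here we decide tightness for every block and every parameter with $c_0\notin\ZZ$. The first step is a numerical criterion, proved in Section \ref{sec:bgg}.

\begin{theorem}\label{thm:length}
Suppose $c_0\notin\ZZ$. The following conditions on a block of $\OO_c$ are equivalent:
\begin{itemize}
\item[(a)] It is tight.
\item[(b)] There is an integer-valued function $\ell$ on the block with $\ell(\mu)=\ell(\lambda)+1$ whenever $q$ occurs in $d_{\lambda\mu}(q)$.
\item[(c)] There is such a function with $d_{\lambda\mu}(q)\in\ZZ q^{\ell(\mu)-\ell(\lambda)}$ for all $\lambda,\mu$.
\end{itemize}
In this case $\Delta(\mu)$ occurs in a minimal BGG resolution of $L(\lambda)$ only in degree $\ell(\mu)-\ell(\lambda)$, and its multiplicity is the absolute value of its coefficient in the character of $L(\lambda)$.
\end{theorem}

Conditions like (c) appear as hypotheses in \cite{DM} and \cite{Ma}. The main point here is that (a) forces them.

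To state the classification we reduce, as in \ref{states}, to the case where $c_0>0$ has denominator $e\geq2$ and the $r$ components of a multipartition are linked. A multipartition is then recorded by a periodic $0$--$1$ matrix whose rows are its beta-sets. To a block we attach two pieces of data (see \ref{words}). Its \emph{content} $v=(v_i)_{i\in\ZZ/e}$ is the residue content of the block of dominant weight in its affine Weyl group orbit. Its \emph{word} is a periodic word whose letters are of two types, the rows and the columns of the matrix, listed according to their charges. We write $\prec$ for the order of the word and $\tau$ for the shift by one period. Each letter $t$ has a \emph{value} $|t|$, which records its position in the matrix.

The numbers $v_i$ sit in the gaps between consecutive columns of the word. If some $v_i$ is zero, each maximal interval of gaps with $v_i>0$ determines a finite subword, called a \emph{component}. A component is a \emph{fan} if $v_i=1$ on it. It is a \emph{flag} if it has $v=(2,1)$ or $(1,2)$ and exactly three rows, all in the gap with $v_i=2$. A block with every $v_i=1$ is a \emph{wheel}. Call a letter \emph{extreme} in a subword if its value is the largest or the smallest among the letters of its type there. We consider the following conditions on a fan and on a wheel, respectively.
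\begin{itemize}
\item[(F)] If $t$ is not extreme in the fan, then the letters of the other type before $t$ have values all smaller than, or all larger than, those after $t$.
\item[(W)] Let $z\prec z'\prec\tau z$ be letters of the same type with $|z|>|z'|$, and suppose a letter of the other type lies between $z'$ and $\tau z$. Then each letter of the other type between $z$ and $z'$ is extreme in the subword from $\tau^{-1}z'$ to $\tau z$.
\end{itemize}

\begin{theorem}\label{thm:main}
A block is tight if and only if one of the following holds:
\begin{itemize}
\item[(a)] Some $v_i$ is zero, and each component is a flag or a fan satisfying \textup{(F)}.
\item[(b)] The block is a wheel satisfying \textup{(W)}.
\item[(c)] We have $r=1$, and the block is a RoCK block.
\end{itemize}
\end{theorem}

Case (c) includes the blocks of weight at most one when $r=1$, so we obtain the answer to \cite[Question 2.14]{GN}.

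\begin{corollary}
A block of $\OO_c(S_n)$ is tight if and only if it is a RoCK block.
\end{corollary}

(For $c_0\in\ZZ$ this category is semisimple.) The blocks of \cite[Theorem 1.2]{GN} are the wheels whose column values increase along the word. In Section \ref{sec:examples} we recover that theorem, with a correction when all labels lie in one box.

Two remarks on scope are in order. When $c_0=0$ the category is a wreath product, and it is tight by \cite[Corollary 2.10]{GN}. We do not treat nonzero integer $c_0$ with $r>1$, since we use the Fock space description only for $e\geq2$.

The proof of Theorem \ref{thm:main} combines Theorem \ref{thm:length} with the Jantzen sum formula to obtain an integrality condition that passes to smaller blocks (Section \ref{sec:matrices}). Fans and wheels are analyzed in Section \ref{sec:thin} with the hyperplane combinatorics of Braden, Licata, Proudfoot and Webster \cite{BLPW}. All other blocks are treated by induction in Section \ref{sec:rest}. Our operations on adjacent columns are numerical forms of the Scopes and Chuang--Rouquier equivalences; see \cite{CR} and \cite{We2}.

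\section{BGG resolutions and length functions}\label{sec:bgg}

\subsection{The graded category} We use the parameters $c_0,d_0,\dots,d_{r-1}$ of \cite{GN} and assume $c_0\notin\ZZ$. The category $\OO_c$ is the module category of a basic quasi-hereditary algebra $A$, with primitive idempotents $1_\lambda$, which has the following properties.
\begin{itemize}
\item[(A1)] $A$ is standard Koszul and has a graded anti-automorphism fixing each $1_\lambda$ \cite{RSVV}, \cite{We}. In particular, standard modules have linear projective resolutions, and the inverse of $(d_{\lambda\mu}(q))$ is $(p_{\lambda\mu}(-q))$, where $p_{\lambda\mu}(q)=\sum_i q^i\dim\Ext^i(L(\lambda),\nabla(\mu))$.
\item[(A2)] There is a graded algebra $\widetilde A$, free over a central subring $\CC[t]$ with $\deg t=2$, such that $\widetilde A/(t)=A$ and $A'=\widetilde A/(t-1)$ is semisimple, with one simple module for each $r$-partition of $n$. It is obtained by restricting the graded deformation of Webster's algebra \cite[\S4]{We} to a generic line and passing to the basic algebra.
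\item[(A3)] The dimension of the center $Z(A)$ is the number of $r$-partitions of $n$. Indeed, $Z(A)$ is the center of the cyclotomic Hecke algebra \cite[Corollary 5.18]{GGOR}, whose dimension was computed by Hu and Shi \cite{HS}.
\end{itemize}

\subsection{Straightening} Refine the highest weight order to a total order. An arrow from $\lambda$ to $\mu$ in the quiver of $A$ is \emph{down} if $\mu<\lambda$ and \emph{up} if $\mu>\lambda$. By (A1), $\Delta(\lambda)$ is the quotient of $A1_\lambda$ by the submodule generated by the up arrows leaving $\lambda$. The coefficient of $q$ in $d_{\lambda\mu}$ counts the down arrows from $\lambda$ to $\mu$. A \emph{down-up path} is a down arrow followed by an up arrow, and an \emph{up-down path} is the reverse.

\begin{lemma}\label{straight}
The following conditions on a block are equivalent:
\begin{itemize}
\item[(a)] It is tight.
\item[(b)] Each down-up path starting at $\lambda$ kills the generator of $\Delta(\lambda)$.
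\item[(c)] Each down-up path is a linear combination of up-down paths.
\end{itemize}
They imply that each $\Delta(\lambda)$ is spanned by paths of down arrows.
\end{lemma}

\begin{proof}
The space $\Hom(\Delta(\mu),M)$ is the subspace of $1_\mu M$ killed by up arrows, and $\dim1_\mu M=[M:L(\mu)]$. So (a) says that up arrows kill all standard modules, which implies (b). Assume (b). A down-up path from $\lambda$ to $\mu\leq\lambda$ is a combination of paths of length two beginning with an up arrow, and these must be up-down paths. For $\mu>\lambda$, apply the anti-automorphism. Finally, (c) shows by induction on degree that $\Delta(\lambda)$ is spanned by down paths and killed by up arrows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:length}]
Clearly (c) implies (b). Assume (b). By (A1), the coefficients of $q^2$ in $d_{\lambda\mu}$ and $p_{\lambda\mu}$ add up to the number of paths of two down arrows from $\lambda$ to $\mu$. A down-up path from $\lambda$ to $\mu$ has $\ell(\lambda)=\ell(\mu)$, so $1_\mu\Delta(\lambda)$ vanishes in degree two. Lemma \ref{straight} now gives (a) and (c).

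Assume (a), and work in the summand of $A'$ belonging to the block. Since $\widetilde A_2/tA_0=A_2$, each down-up path in $A'$ is a combination of up-down paths and idempotents. Let $V$ be a simple $A'$-module. Take $\lambda$ maximal with $1_\lambda V\neq0$, choose a nonzero vector in $1_\lambda V$, and let $V_k$ be the span of its images under down paths of length $k$. Down arrows send $V_k$ to $V_{k+1}$ and up arrows send it to $V_{k-1}$. Hence $V=\sum V_k$.

This sum is direct. Suppose $x\in V_m\cap\sum_{k<m}V_k$. All up paths of length at least $m$ kill $x$, and the shorter ones send it into $\sum_{k>0}V_k$. As $A'$ is spanned by up paths followed by down paths, $A'x\subseteq\sum_{k>0}V_k$. This subspace is killed by $1_\lambda$, so $x=0$.

By semisimplicity there is $\theta\in A'$ acting by $k$ on $V_k$ in every simple module. It commutes with the idempotents, and $[\theta,a]$ equals $a$ for down arrows and $-a$ for up arrows. The algebra $A'$ is filtered with associated graded algebra $A$, and $\operatorname{gr}Z(A')=Z(A)$ by (A2) and (A3). If $\theta$ has positive filtration degree, its symbol is central, so we can lower the degree by subtracting a central element. We may therefore assume $\theta=\sum\ell(\lambda)1_\lambda$. After a constant is added, $\ell$ satisfies (b).

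Minimal BGG resolutions exist in a tight block \cite[Lemma 2.5]{GN}. Applying $\Hom(-,\nabla(\mu))$ to one gives a complex with zero differential that computes $\Ext^\bullet(L(\lambda),\nabla(\mu))$. By (c) and (A1), $p_{\lambda\mu}$ is a multiple of $q^{\ell(\mu)-\ell(\lambda)}$. The last assertion follows.
\end{proof}

\section{The Cherednik algebra and periodic matrices}\label{sec:matrices}

\subsection{States}\label{states} Indices $j,j'$ are \emph{linked} if $(d_j-j)/r-(d_{j'}-j')/r\in\ZZ+\ZZ c_0$. By \cite{We}, the graded decomposition matrix of a block is a tensor product over the linkage classes, and by Theorem \ref{thm:length} the block is tight exactly when each factor is. We therefore treat one class at a time and write as though all $r$ indices were linked. Twisting by a linear character changes the sign of $c_0$. For irrational $c_0$ the recipe below gives only $r$ rows, and Webster's algebra is the one given by the same rows for any sufficiently large $e$. So we assume that $c_0>0$ has denominator $e\geq2$.

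Consider the pairs $(j,s)$ with $s\in\ZZ$ and $(d_j-j)/r\equiv d_0/r+sc_0\pmod\ZZ$. Number them by $x\in\ZZ$ in increasing order of $d_j/r-sc_0$. The \emph{state} of a multipartition $\lambda$ is the $\ZZ\times\ZZ$ matrix $M$ whose row $x=(j,s)$ has ones, called \emph{beads}, in the columns $s+\lambda^j_k-k+1$ for $k\geq1$, and zeros elsewhere. Row numbers increase downward, and
\[M(x+r,i)=M(x,i+e).\]
All operations on states are performed periodically. Rows are \emph{congruent} if they agree modulo $r$, and columns if they agree modulo $e$. A class of congruent columns is a \emph{runner}. A row class and a runner form a \emph{cell}, whose entries encode a charge and a partition. The charge $\ch(x)$ of the row $x=(j,s)$ is $s$. The charge $\ch(p)$ of a column is its number of beads in rows $x>0$ minus its number of zeros in rows $x\leq0$.

By \cite{RSVV}, \cite{Lo}, \cite{We}, the vector $\sum_\lambda d_{\lambda\mu}(q)\lambda$ is Uglov's canonical basis vector \cite{Ug}. It is the unique bar-invariant vector in $\mu+q\sum_\lambda\ZZ[q]\lambda$. The bar involution commutes with the Chevalley operators $F,E$ of a pair of columns $p,p+1$. The operator $F$ changes a row $10$ to $01$; the exponent of $q$ is the number of rows $10$ above it minus the number of rows $01$ above it. The operator $E$ changes $01$ to $10$; the exponent is the number of rows $01$ below it minus the number of rows $10$ below it.

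\subsection{Switches} Choose two rows and two columns such that the rows, or the columns, are not congruent. A \emph{switch} $M\to N$ replaces a submatrix $\left(\begin{smallmatrix}1&0\\0&1\end{smallmatrix}\right)$ in these lines by $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Perform it as two successive moves of a bead along a row, and let $J_{MN}$ be $-1$ raised to the number of beads jumped. Put $J_{MN}=0$ if there is no switch. In this notation, Yvonne's form of the Jantzen sum formula \cite[Theorem 2.8]{Yv} is
\begin{equation}\label{jantzen}
d'_{\lambda\mu}(1)=\sum_\nu J_{\lambda\nu}\,d_{\nu\mu}(1).
\end{equation}
A \emph{cover} is a switch that cannot be replaced by a longer chain of switches. By \eqref{jantzen}, a cover has $J=1$.

The matrix $J$ represents a sum of products $\psi^*_{x,i'}\psi_{x,i}\psi^*_{x',i}\psi_{x',i'}$ of fermionic operators. So reordering the sites, or deleting sites whose entries are constant, only conjugates $J$ by a diagonal matrix of signs. We ignore such conjugations. By anticommutation, transposing the states replaces $J$ by $-J$. Hence the \emph{dual} states
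\[M^!(x,i)=1-M(-i,-x),\]
for which $e$ and $r$ are exchanged, have matrix $-J^T$.

Suppose three states are pairwise related by switches in the same two noncongruent columns. Then they arise from a common state by moving one bead along a row, so the product of their three signs is $1$. By transposition, the product is $-1$ for switches in the same two noncongruent rows.

\subsection{Blocks and words}\label{words} A block $\cB$ is the set of states with given row charges and given $\widehat{\mathfrak{sl}}_e$-weight $\omega$ \cite{LyMa}. It is connected by switches. The weights that occur are those of an irreducible highest weight module. The affine Weyl group acts by permuting columns, and moving a bead $r$ rows down its column subtracts the null root $\delta$.

Sort the columns by weakly decreasing charge, keeping columns of equal charge in order. This carries $\cB$ to a block of dominant weight, whose residue content is the \emph{content} $v$ of $\cB$. To form the \emph{word}, list the columns in sorted order and insert each row of charge $s$ between the columns now numbered $s$ and $s+1$. Rows of equal charge are inserted in any periodic order. The \emph{values} are $|p|=p$ for a column and $|x|=-x$ for a row, using the original numbering. Thus $\tau p=p+e$ and $\tau x=x-r$. The \emph{staircase} is the state with a bead at $(x,p)$ exactly when $p\prec x$.

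The \emph{depth} of $\cB$ is $\min v_i$, the largest $k$ for which $\omega+k\delta$ is a weight. If the depth is positive, $\cB^-$ denotes the block of weight $\omega+\delta$. So $\cB$ is a wheel exactly when $\cB^-$ has one state.

Two noncongruent columns $p,p'$ form a \emph{wall} of $\cB$ if in some state neither contains the other. Let $\alpha$ be the change of weight when a bead moves from $p'$ to $p$. The pair is a wall if and only if $\omega+\alpha$ and $\omega-\alpha$ are both weights. If $\ch(p)\geq\ch(p')$, it suffices that $\omega+\alpha$ be a weight. Consequently
\begin{equation}\label{interval}
\{j:(p,p'+je)\text{ is a wall}\}\text{ is an interval $[a,b]$ for $\cB$, and is $[a+1,b-1]$ for $\cB^-$.}
\end{equation}

A \emph{class} is the set of all finite $0$--$1$ matrices with given row and column sums. Every class is a block for large $e$. In a block of depth zero, entries outside the components agree with the staircase. Such a block is the product of classes given by its components, one for each $\tau$-orbit. No component contains two congruent rows or two congruent columns.

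We recall the Gale--Ryser theory \cite{Br}. Let $s_1\geq\dots\geq s_h$ be the column sums of a class, let $\nu$ be the partition conjugate to its row sums, and let $w_k$ be the number of rows of sum $k$. Then
\begin{equation}\label{GR}
v_k=\sum_{i\leq k}(\nu_i-s_i),\qquad s_k-s_{k+1}=w_k-2v_k+v_{k-1}+v_{k+1}.
\end{equation}
The class is nonempty exactly when all $v_k\geq0$. In that case any one column may be filled so that its beads lie in the rows of largest sum, and likewise for a row. The components are the \emph{indecomposable} classes, those with no constant row and with $v_k>0$ for $0<k<h$. In such a class no entry is constant, and any two columns form a wall. A flag consists of the $3\times3$ permutation matrices or of their complements.

\subsection{Admissibility} Let $\ell$ be an integer-valued function on a finite set of states that increases along switches, and let $L=\operatorname{diag}(\ell)$. There is a unique rational matrix $D$, supported on pairs joined by a chain of switches, with $D_{\mu\mu}=1$ and
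\begin{equation}\label{rec}
(\ell(\mu)-\ell(\lambda))D_{\lambda\mu}=\sum_\nu J_{\lambda\nu}D_{\nu\mu}.
\end{equation}
Its columns are eigenvectors of $L+J$. Call the set \emph{admissible} if $D$ is integral for some such $\ell$. Equivalently, the spectral projections of $L+J$ are integral.

A tight block is admissible. Indeed, Theorem \ref{thm:length}(c) turns \eqref{jantzen} into \eqref{rec}, and $J=DLD^{-1}-L$ shows that $\ell$ increases along switches. In an admissible set, $\ell$ increases by $1$ along each cover, so on a block it is unique up to a constant. Admissibility passes to the dual block, with the function $-\ell$. It also passes to subsets that are convex for chains of switches.

A \emph{window} is a rectangle of consecutive rows and at most $e$ consecutive columns.

\begin{lemma}\label{window}
Fix a state and a window. The states obtained by replacing the submatrix in the window by another with the same row and column sums form a convex set.
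\end{lemma}

\begin{proof}
Attach to a switch the sum of the indicator functions of the translates of its rectangle. Along a chain from $M$ to $N$, the total is the unique periodic function, of finite support modulo the period, whose mixed second difference is $M-N$. If $M$ and $N$ lie in the stated set, this function is supported in the translates of the window. So is the function of each switch in the chain.
\end{proof}

Thus the classes in windows of an admissible block are admissible. So are the components of an admissible block of depth zero.

\subsection{Adjacent columns}

\begin{lemma}\label{adjacent}
Let $p,p'$ be adjacent columns of an admissible block $\cB$, with $\ch(p)\geq\ch(p')$.
\begin{itemize}
\item[(a)] If they do not form a wall, exchanging them gives an admissible block. We call this a \emph{Scopes move}.
\item[(b)] Suppose they form a wall, and let $\cC$ be the \emph{reduction}, the block of weight $\omega+\alpha$. In every $M\in\cC$, column $p$ contains column $p'$. Let $X(M)$ be the set of $m=\ch(p)-\ch(p')+2$ rows where they differ. For $x\in X(M)$, let $M_x\in\cB$ be obtained by moving the bead in row $x$ from $p$ to $p'$. The $M_x$ form a chain of covers, ordered by $x$ or by $-x$. The block $\cC$ has fewer states than $\cB$, and it is admissible for $\ell(M)=\max_x\ell(M_x)$.
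\item[(c)] Suppose also that $\cC$ has depth zero. Mark each row by its component, giving a row in no component a mark of its own. Then the sequence of marks along $X(M)$ does not depend on $M$.
\end{itemize}
\end{lemma}

\begin{proof}
In (a) the exchange preserves the switches and their directions.

For (b), suppose the first assertion fails. Then some state of $\cB$ has two rows $10$ and two rows $01$ in these columns. We may arrange that these are four consecutive rows among those where the columns differ. Writing $L$ or $R$ for the side of the bead, we get a convex set of six words, in which all signs are $1$. For $\mu=RLRL$, formula \eqref{rec} gives $D_{\lambda\mu}=1$ for $\lambda=RLLR$, $LRRL$ and $LRLR$. It then gives $3D_{LLRR,\mu}=4$, a contradiction.

The $M_x$ form a convex chain by Lemma \ref{window}, and these chains are disjoint. The Chevalley operator from $\cC$ to $\cB$ is
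\[\Phi(q)M=\sum_xq^{\ell(M)-\ell(M_x)}M_x.\]
Its matrix in the canonical bases is bar-invariant, so it has zero derivative at $q=1$. With $\Phi=\Phi(1)$, equation \eqref{jantzen} therefore gives $J\Phi-\Phi J=\Phi'(1)=\Phi L-L\Phi$. That is, $(L+J)\Phi=\Phi(L+J)$. If $M\to N$ in $\cC$, this identity gives a switch from the last $M_x$ to some $N_{x'}$, so $\ell(M)<\ell(N)$. Since $\Phi$ has an integral left inverse, the spectral projections for $\cC$ are integral.

For (c), let $M\to N$ be a cover in $\cC$. Each translate of the switch that meets column $p$ or $p'$ moves one element of $X(M)$ to another row of the same component. This defines a bijection $\phi:X(M)\to X(N)$ preserving marks. For every $x$ there is a switch $M_x\to N_{\phi(x)}$. It is the given switch if $\phi(x)=x$, and otherwise it is the given switch with its column $p$ or $p'$ replaced by the other one. As $\ell(N)=\ell(M)+1$, the position of $N_{\phi(x)}$ in its chain is at least that of $M_x$. The sums of the positions agree, so $\phi$ preserves order. Finally, covers connect $\cC$.
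\end{proof}

\section{Fans and wheels}\label{sec:thin}

\subsection{The hyperplane arrangement} Consider a fan or a wheel, with sorted columns $y_i$. A \emph{base} is a subword in which the two types alternate. For a fan it must run from the first column to the last; for a wheel it must be nonempty and periodic. Given a base $b$, start from the staircase and, for each row of $b$, move its bead from the preceding column of $b$ to the following one. This adds hooks that use each residue once, and it gives a bijection from bases to states. We identify the two.

Take a real coordinate $u_i$ for the gap between $y_{i-1}$ and $y_i$, with $u_{i+e}=u_i+r$ for a wheel. Attach the function $u_i-|a|$ to each row $a$ in that gap. Attach $u_{i+1}-u_i$ to $y_i$, omitting the two end columns of a fan. The zero sets form a simple arrangement. Its vertices are the bases: at $b$, the coordinates between two consecutive columns of $b$ all equal the value of the intervening row of $b$. The hyperplanes through $b$ belong to the rows in $b$ and the columns not in $b$.

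Along a line of the arrangement, the coordinates between two columns $y,y'$ vary together. Two vertices on the line where they equal $|a|$ and $|a'|$ differ by a switch in the rows $a,a'$ and columns $y,y'$. Comparing the flipped entries of two bases shows that every switch arises this way. The function
\[\xi=\sum_i(|y_i|-|y_{i-1}|)u_i\]
(summed over one period for a wheel) increases along switches.

The \emph{chamber of $b$} is the chamber on whose closure $\xi$ has its minimum at $b$. Every chamber on which $\xi$ is bounded below is the chamber of one base. The signs of the chamber of $b$ are
\begin{equation}\label{signs}
\sigma_t(b)=\sgn(|t^+|-|t^-|)\quad(t\in b),\qquad \sigma_t(b)=\sgn(|t^*|-|t|)\quad(t\notin b).
\end{equation}
Here $t^-,t^+$ are the neighbors of $t\in b$. For $t\notin b$, the letter $t^*$ is the one of the two letters of $b$ enclosing $t$ that has the type of $t$. Let $C_\lambda$ be the cone containing the chamber of $\lambda$ that is cut out by the hyperplanes through $\lambda$. Let $\rho$ count the hyperplanes separating two chambers.

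\begin{lemma}\label{rho}
For a switch $\lambda\to\mu$, we have $\rho(\lambda,\mu)=1+\#\{\nu:\lambda\to\nu\to\mu\}$.
\end{lemma}

\begin{proof}
The hyperplane through $\mu$ but not $\lambda$ changes sign, and the one through $\lambda$ but not $\mu$ does not. A hyperplane through neither vertex changes sign exactly when it cuts the segment between them, in a vertex $\nu$. For a hyperplane through both, consider the two lines leaving it at $\lambda$ and $\mu$; they are coplanar. The sign changes exactly when $\xi$ increases along them toward opposite sides. This happens exactly when they meet in a vertex $\nu$ with $\xi(\lambda)<\xi(\nu)<\xi(\mu)$. Every common neighbor of $\lambda$ and $\mu$ lies on their line or is such a meeting point.
\end{proof}

\subsection{Graded decomposition numbers} The next formula is the one for the hypertoric algebras of \cite{BLPW}.

\begin{proposition}\label{dec}
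In a fan or wheel, $d_{\lambda\mu}=q^{\rho(\lambda,\mu)}$ if the chamber of $\mu$ lies in $C_\lambda$, and $d_{\lambda\mu}=0$ otherwise. Likewise $p_{\lambda\mu}=q^{\rho(\lambda,\mu)}$ if $\mu$ is a vertex of the chamber of $\lambda$, and $p_{\lambda\mu}=0$ otherwise. If all components of a block of depth zero are fans or flags, its graded decomposition matrix is the tensor product of theirs.
\end{proposition}

\begin{proof}
For any chamber $\gamma$, put $\Theta_\gamma=\sum_{\gamma\subseteq C_\lambda}q^{\rho(\lambda,\gamma)}\lambda$. For the first formula it suffices to show that all $\Theta_\gamma$ are bar-invariant.

Suppose first that the columns are already sorted. We use Webster's graded cellular basis \cite{We}. A loading of content $v$ is a point in a chamber $\gamma$, once the position of each strand is shifted by the appropriate multiple of the ghost distance. The tableau inequalities for shape $\lambda$ say that $\gamma\subseteq C_\lambda$. The tableau is then unique, and its degree counts the separating hyperplanes. So $\Theta_\gamma$ is the class of the projective module of the loading, which is bar-invariant.

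We reach the general case by successively exchanging columns $p,p+1$ with $k=\ch(p)-\ch(p+1)>0$. This keeps the arrangement and changes $\xi$. Use primes for the new block. If the columns are nested in a state $\lambda$, then its chamber and cone are unchanged, $E\lambda=0$, and $F^{(k)}\lambda=\lambda'$. This settles the case where they do not form a wall.

The other states lie on the parallel lines belonging to the pair $p,p+1$. Each such line meets the same $k+2$ hyperplanes, in vertices $\lambda_0\to\dots\to\lambda_{k+1}$. Deform the two column values until they coincide. This shows that the signs of the remaining hyperplanes are the same at all $\lambda_j$ and $\lambda_j'$. Orient the $k+2$ hyperplanes by increasing $\xi$. Let $\gamma_j$ be the sign of $\gamma$ on the one through $\lambda_j$, let $s$ be the number of plus signs, and put
\[n_j=\#\{i<j:\gamma_i=-\}+\#\{i>j:\gamma_i=+\}.\]
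Up to a common factor depending only on the line and the remaining signs of $\gamma$, the line contributes $\sum_{\gamma_j=+}q^{n_j}\lambda_j$ to $\Theta_\gamma$ and $\sum_{\gamma_j=-}q^{n_j}\lambda'_j$ to $\Theta'_\gamma$. We have
\[F^{(k)}\lambda_i=\sum_{j<i}q^{j-i+1}\lambda'_j+\sum_{j>i}q^{j-i-1}\lambda'_j,\qquad F^{(k+1)}E\lambda_i=\sum_jq^{j-i}\lambda'_j.\]
At the successive plus signs, $n_i-i$ takes the values $s-1,s-3,\dots,1-s$. So the coefficient of $\lambda_j'$ in $F^{(k+1)}E\Theta_\gamma$ is $[s]q^j$, where $[s]$ is the balanced quantum integer. Its coefficient in $F^{(k)}\Theta_\gamma$ is $[s-1]q^j$, plus $q^{n_j}$ if $\gamma_j=-$. For $s>0$ we obtain
\[\Theta'_\gamma=F^{(k)}\Theta_\gamma-\frac{[s-1]}{[s]}F^{(k+1)}E\Theta_\gamma.\]
If $s=0$, then $\xi$ is unbounded below on $\gamma$, so $\Theta_\gamma=0$. Moving out of $\gamma$ in the direction of the lines, we enter a chamber $\beta$ with $s=1$, and $\Theta'_\gamma=F^{(k+1)}E\Theta_\beta$. In both cases $\Theta'_\gamma$ is bar-invariant.

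In depth zero with sorted columns, strands from different components do not interact. The classes of loadings, and hence the canonical basis, are therefore tensor products. Each subsequent exchange either is not a wall or takes place inside one fan, where the computation above applies to that factor. None takes place inside a flag, whose columns have equal charges. This proves the product formula.

To verify the formula for $p$, sum $q^{\rho(\lambda,\nu)}(-q)^{\rho(\nu,\mu)}$ over the chambers $\nu\subseteq C_\lambda$ having $\mu$ as a vertex. Suppose $\lambda\neq\mu$ and the sum is nonempty. Then $\xi(\lambda)<\xi(\mu)$, so some hyperplane through $\mu$ but not $\lambda$ separates their chambers. Changing that sign of $\nu$ cancels the terms in pairs.
\end{proof}

The graded decomposition numbers of a flag are those of a regular block for $\mathfrak{sl}_3$. In particular a flag is tight.

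\subsection{Tight fans and wheels} Call a $3\times3$ matrix \emph{bad} if it satisfies two conditions. First, its row sums and its column sums are both rearrangements of $(2,1,1)$, or both of $(2,2,1)$. Second, exactly one of the exceptional row and the exceptional column is in the middle.

\begin{proposition}\label{thin}
For a fan or wheel, admissibility, tightness, and the relevant condition \textup{(F)} or \textup{(W)} are equivalent. When they hold, $|\ell(\lambda)-\ell(\mu)|\leq\rho(\lambda,\mu)$ for all $\lambda,\mu$. No state of an admissible fan has a bad submatrix.
\end{proposition}

\begin{proof}
\emph{Sufficiency of \textup{(F)} and \textup{(W)}.} Suppose $d_{\lambda\mu}=q$. The two chambers are adjacent across a hyperplane $t$ through $\mu$. Since $\xi$ is bounded below on the chamber of $\lambda$, the edge of that chamber leaving $t$ at $\mu$ ends in a vertex $\nu$. The switch $\nu\to\mu$ changes $\sigma_t$. The letter $t$ belongs to exactly one of the two bases: to $\mu$ if it is a row, and to $\nu$ if it is a column. Compute $t^\pm$ in that base and $u=t^*$ in the other. By \eqref{signs},
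\begin{equation}\label{witness}
\sgn(|t^+|-|t^-|)=\sgn(|t|-|u|).
\end{equation}
For a wheel, $u$ lies between $\tau^{-1}t^+$ and $\tau t^-$. We claim that the sign \eqref{witness} depends only on $t$. Granting this, each hyperplane is always crossed in the same direction. The number of hyperplanes for which a chamber lies on the far side is then a function $\ell$ as in Theorem \ref{thm:length}(b), and it satisfies the stated inequality.

For a fan, the right side of \eqref{witness} is constant if $t$ is extreme, and otherwise the left side is constant by (F). For a wheel, suppose the sign is negative for one pair $(t^-,t^+)=(z,z')$. By (W), $t$ has the smallest value of its type between $\tau^{-1}z'$ and $\tau z$. Any other letter of its type between $\tau^{-1}t$ and $\tau t$ lies in that range, or is $\tau^{\pm1}t'$ for another letter $t'$ between $z$ and $z'$. By (W), such a $t'$ has the largest value in the range. Thus $|t'|>|a|$ for $a$ of this type between $z'$ and $\tau z$, and $|\tau^{\pm1}t'|>|\tau^{-1}a|>|t|$. So the right side of \eqref{witness} is never positive.

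\emph{Consequences of admissibility.} By Lemma \ref{rho}, induction, and the triangle inequality, $\ell(\mu)-\ell(\lambda)\geq\rho(\lambda,\mu)$ along every chain of switches. Comparing \eqref{jantzen} with \eqref{rec}, induction on $\ell(\mu)-\ell(\lambda)$ gives
\[(\ell(\mu)-\ell(\lambda))D_{\lambda\mu}=\rho(\lambda,\mu)\,d_{\lambda\mu}(1).\]
Integrality forces $D_{\lambda\mu}=d_{\lambda\mu}(1)$, with $\ell(\mu)-\ell(\lambda)=\rho(\lambda,\mu)$ whenever $d_{\lambda\mu}\neq0$. Inverting the matrix, the same equality holds whenever $p_{\lambda\mu}\neq0$.

Given a switch $\lambda\to\mu$, take the chamber $\nu$ at the vertex $\mu$ that agrees with $\lambda$ on the hyperplanes through $\mu$. Then $d_{\lambda\nu}p_{\nu\mu}\neq0$ and $\rho(\lambda,\nu)+\rho(\nu,\mu)=\rho(\lambda,\mu)$. Hence
\begin{equation}\label{exact}
\ell(\mu)-\ell(\lambda)=\rho(\lambda,\mu)\quad\text{for every switch }\lambda\to\mu.
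\end{equation}
In particular, if $\lambda\to\nu\to\mu$ and $\lambda\to\mu$ are switches, no sign changes twice along $\lambda,\nu,\mu$.

\emph{Necessity of \textup{(W)}.} By the symmetry of \eqref{signs}, we may assume $z,z'$ are columns. Let $t$ be a row between them, and let $a$ range over the rows between $z'$ and $\tau z$. We list one period of each base. The bases $\{z,t,z',a\}$, $\{z,t\}$ and $\{t,z'\}$ lie on one line, at coordinates $|a|$, $|t|$ and $|\tau t|$. The sign $\sigma_t$ is negative on the bases of the first kind and positive on the last two. As it changes at most once, either $|t|>|a|$ for all $a$, or $|t|<|\tau^{-1}a|$ for all $a$. Call $t$ \emph{high} or \emph{low} accordingly. If $t,t'$ are both low and $|t|<|t'|$, then $\sigma_{t'}$ changes twice along
\[\{t,z'\}\to\{z',a\}\to\{z,t,z',a\}.\]
If both are high and $|t|>|t'|$, it changes twice along
\[\{z,t,z',a\}\to\{z,a\}\to\{z,t\}.\]
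So at most one row is high and at most one is low, which gives (W).

\emph{Bad submatrices.} In a fan, Lemma \ref{rho} and \eqref{exact} show that a switch increases $\ell$ by $1+f+g$. Here $f$ counts the intermediate rows in which its two columns differ, and $g$ counts the intermediate columns in which its two rows differ. Up to transposition and complementation, a bad submatrix has row sums $(1,2,1)$ and middle column sum $1$. Rearrange it so that its middle column is $(0,1,0)^T$. Its outer columns then give three states pairwise related by switches. For these, $1+f$ is additive, while the middle column makes $g$ strictly subadditive. This is a contradiction.

\emph{Necessity of \textup{(F)}.} Take rows $a,a_1,a_2$ and columns $y,y_1,y_2$ arranged in the word as
\begin{equation}\label{six}
\{y,a_1\}\prec a_2\prec y_1\prec\{a,y_2\},
\end{equation}
or in the mirror image of this order; the order within braces is arbitrary. Choose a base containing the first and last of the six letters, and between them only $a$ or $y_2$ if one is needed for alternation. Its submatrix on the six letters has exceptional row $a$ and exceptional column $y$. Since it is not bad,
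\begin{equation}\label{between}
|a|\text{ is between }|a_1|,|a_2|\iff|y|\text{ is between }|y_1|,|y_2|.
\end{equation}

Suppose (F) fails at a row $t$. Choose rows with $|u'|<|t|<|u|$. Up to mirror image, there are columns $y\prec t\prec y_1\prec y_2$ with $|y|$ between $|y_1|$ and $|y_2|$. We apply \eqref{between} in three cases.
\begin{itemize}
\item If $u,u'$ both precede $y_1$, the value of the last row lies between $|t|,|u|$ and also between $|t|,|u'|$. This is impossible.
\item If just one of them precedes $y_1$, the value of the other lies between that one's value and $|t|$. This is false.
\item If both follow $y_1$, the mirror rule shows that every column after the first of $u,u'$ has value between $|y|$ and $|y_1|$. So $y_2$ precedes both rows, and the same holds with $y_2$ in place of $y_1$. This is impossible for the last column.
\end{itemize}
The rule \eqref{between} and its mirror image are exchanged when the two types are exchanged, so the same argument applies when $t$ is a column.
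\end{proof}

\section{The remaining blocks}\label{sec:rest}

\subsection{Depth zero}

\begin{proposition}\label{finite}
An admissible indecomposable class is a fan or a flag.
\end{proposition}

\begin{proof}
A class is a fan when $\nu$ is obtained from $s$ by moving one box, so the statement is invariant under duality. It is also invariant under complementing the entries and reversing the columns, which preserves $J$. Let $\cA$ be a counterexample with fewest states, and let $h$ be its number of columns. By Lemma \ref{adjacent}(b), $h\geq3$. Call the first and last rows and columns \emph{outer}.

\emph{Step 1: deleting a column.} Take an outer column, of sum $s$, and fix its beads in the rows of largest sum. The remaining class is admissible. Write $\nu_{\leq k}$ and $s_{\leq k}$ for partial sums. The new partial sums of $\nu$ are $\min(\nu_{\leq k},\nu_{\leq k+1}-s)$, and those of the column sums are at most $\min(s_{\leq k},s_{\leq k+1}-s)$. So the new content $v'$ satisfies
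\begin{equation}\label{peel}
v'_k\geq v_k\ \text{ if }\nu_{k+1}\geq s,\qquad v'_k\geq v_{k+1}\ \text{ if }\nu_{k+1}\leq s.
\end{equation}
Thus the remaining columns lie in one component, which is a fan or a flag.

Suppose it is a flag. By symmetry, its rows have sum $1$. The choice of the deleted column excludes rows $111$ in the remaining class. So each row outside the flag has its only bead in the deleted column. Let $\epsilon\leq2$ be the number of rows of the flag with a bead in that column. Two reductions of $\cA$ change the three other column sums to $(2,0,1)$ and $(1,2,0)$. Discard the zero column. If $\epsilon=0$, we get an indecomposable class with at least four rows, all of sum $1$, and three columns. This is neither a fan nor a flag. If $\epsilon>0$, the three rows of the flag give a $3\times3$ submatrix in each reduction. Its exceptional column is in the middle in exactly one of the two, so one submatrix is bad. Both cases contradict minimality and Proposition \ref{thin}. So the component is a fan. Dually, the same holds when an outer row is deleted.

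\emph{Step 2: the content.} By \eqref{peel}, any $k$ with $v_k\geq2$ satisfies $\nu_k>s>\nu_{k+1}$. So there is exactly one such $k$. If $v_k\geq3$, then $w_k\geq4$ by \eqref{GR}. A reduction would then have a component with $v_k\geq2$ and at least four rows, contrary to minimality. Hence $v_k=2$.

Delete an outer row of sum $j$, with its beads in the columns of largest sum. This must lower $v_k$. It does not do so if the $k$ largest columns remain largest, which happens when $s_k>s_{k+1}$. Hence $s_k=s_{k+1}$. They also remain largest if $j>k$ and $s_{k+1}>s_{j+1}$. If $j>k$ and $s_{k+1}=s_{j+1}$, then \eqref{GR} gives $w_{k+1}=v_{k+2}=0$. This forces $k+2=h$ and $j=k+1$, contradicting $w_j>0$. The case $j<k$ is symmetric. So both outer rows have sum $k$. Also $\nu_k>s>\nu_{k+1}$ shows that both outer columns have sum $s_k$.

By \eqref{GR}, there are more than two rows of sum $k$ only if $k=1$ or $k=h-1$. There are more than two columns of sum $s_k$ only if $k=2$ and $w_1=0$, or $k=h-2$ and $w_{h-1}=0$. Both occur only for a flag. After dualizing if necessary, we may assume that only the outer columns have sum $s_k$.

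\emph{Step 3: a reduction.} Let $p'$ be an outer column and $p$ its neighbor. By symmetry we may assume $p$ has the larger sum. Then $k\geq2$, and \eqref{GR} gives a row $x$ of sum $1$, which is not outer. In the reduction along $p,p'$, the sorted columns $k,\dots,h$ form a fan $K$. It contains $p'$ and both outer rows, but neither $p$ nor $x$. Column $p$ has beads in all rows of $K$. The part of the matrix outside $K$ can be chosen with a bead at $(x,p)$, so that $x\in X$.

In the word of $K$, both outer rows lie between the first column and $p'$. So there is a switch in these rows involving $p'$. It moves an element of $X$ from one outer row to the other, past $x$. This contradicts Lemma \ref{adjacent}(c).
\end{proof}

\subsection{Positive depth} For $r=1$, a block of weight $w$ is \emph{RoCK} if, in the beta-set of its core, the last beads on distinct runners are more than $(w-1)e$ apart. Number the runners from longest to shortest, and let $(\lambda^{(i)})$ be the $e$-quotient of $\lambda$. By the formula of Leclerc--Miyachi and Chuang--Tan \cite{LM}, \cite{CT}, \cite{JLM}, such a block satisfies Theorem \ref{thm:length}(c) with
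\begin{equation}\label{rock}
\ell(\lambda)=\sum_i i\,|\lambda^{(i)}|.
\end{equation}

\begin{proposition}\label{positive}
An admissible block of positive depth is a wheel, or else $r=1$ and it is RoCK.
\end{proposition}

We argue by induction on the number of states, for all $e$ and $r$ at once. The main step is the following lemma.

\begin{lemma}\label{narrow}
Let $\cB$ be admissible of positive depth, and assume Proposition \ref{positive} for blocks with fewer states. Then the two columns of any wall of $\cB^-$ are more than $e$ apart.
\end{lemma}

\begin{proof}
Suppose not. Apply Scopes moves to $\cB$ and choose a wall $(p,p')$ of $\cB^-$ so that $|p-p'|<e$ is as small as possible. We may assume $\ch(p)\geq\ch(p')$.

\emph{Case 1: $p$ and $p'$ are not adjacent.} No column $t$ between them forms a wall of $\cB^-$ with either. So $t$ is \emph{large}, containing both in every state of $\cB^-$, or \emph{small}, contained in both. We claim that some large column forms a wall of $\cB$ with $p'$, or some small one with $p$. Otherwise no large column forms a wall with a small one, since a component of a window containing both would also contain $p'$. Scopes moves would then take the large columns past $p'$ and the small ones past $p$, contrary to minimality. We treat a large $t$ forming a wall with $p'$. The other case is the same, with beads and zeros exchanged and the rows read upward.

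Some window on the columns from $p$ to $p'$ has a component containing $t,p,p'$. By Proposition \ref{finite} it is a fan, and $t$ precedes $p$ and $p'$ in its word. Take the rows between $t$ and the earlier of $p,p'$, together with the first row if $t$ is not the first column. There are $\ch(t)-\ch(p)+1$ of them. By \eqref{between}, the value of the last row of the fan lies between the values of any two of them. So there are at most two, and $\ch(t)=\ch(p)+1$.

Choose $j\geq1$ maximal such that some state of weight $\omega+j\delta$ has $p,p'$ not nested, and take such a state. In the columns $(p,t,p')$ it has one row $011$ and at least one row $110$, and all other rows are $000$ or $111$. Let $x$ be the lowest row of sum $2$. Row $x+r$ is $000$, since otherwise exchanging these two rows in the three columns would increase $j$. Move the bead in column $t$ from row $x$ to row $x+r$. Now $t$ is not nested with one of $p,p'$, so the new state lies in $\cB$. Take rows $x$, $x+r$ and a higher row of sum $2$ whose type is opposite to the original row $x$. They give a submatrix with row sums $(2,1,1)$ and column sums $(1,2,1)$. It is bad, contradicting Propositions \ref{finite} and \ref{thin}.

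In the remaining cases, $\{p,p'\}=\{c-1,c\}$. The reduction $\cC$ along this pair has positive depth, so the induction hypothesis applies to it.

\emph{Case 2: adjacent columns, $r\geq2$.} Now $\cC$ is an admissible wheel. Let $X_0$ be the set of $m$ rows between $p$ and $p'$ in its word. Since $(p,p')$ is not a wall of $\cC$, every row between $p$ and $\tau p$ belongs to $X_0$. Hence $m\geq r$. Put $x=\min X_0$ and $x'=\max X_0$. Consider the bases $M=\{p,x'\}$ and $N=\{x,p'\}$ of $\cC$. The set $X(M)$ is $X_0$ with $x'$ replaced by $x'+r$, and $X(N)$ is $X_0$ with $x$ replaced by $x-r$.

Put $c'=c-1+e$. Let $b$ count the columns strictly between $c$ and $c'$ in which rows $x-r$ and $x'$ of the staircase differ. By \eqref{signs}, the signs of $M$ and $N$ differ only at the $r-1$ row classes other than that of $x'$, at $p$, and at these $b$ columns. So $\ell(N)-\ell(M)\leq r+b$ by Proposition \ref{thin}.

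Let $Y$ be the staircase if $p=c$. If $p=c-1$, let $Y$ be the staircase with the beads in rows $x$ and $x'$ moved from $p$ to $p'$. Let $Y^a$ be obtained from $Y$ by moving the bead in row $a$ from $c$ to $c'$. Then $Y^{x'}$ is the last state in the chain of $M$, and $Y^{x-r}$ is the first in the chain of $N$. By Lemma \ref{adjacent}(b),
\[\ell(Y^{x-r})-\ell(Y^{x'})\leq r+b-(m-1).\]
On the other hand, $Y^{x'}\to Y^{x-r}$ is a switch in a window, and it factors into $b+1$ switches through the $b$ columns. This is a contradiction if $m>r$. If $m=r$, it factors as $Y^{x'}\to Y^x\to Y^{x-r}$, and hence into at least $b+2$ switches. This is again a contradiction.

\emph{Case 3: adjacent columns, $r=1$.} Now $\cC$ is RoCK, of some weight $w\geq1$. Number the rows so that, in its core, columns $p$ and $p'$ differ in rows $1,\dots,m$. Let $b$ count the runners whose lengths lie between those of $p$ and $p'$. Let $M,N\in\cC$ have $e$-quotients $(w)$ on the runner of $p$ and $(1^w)$ on the runner of $p'$, respectively. By \eqref{rock}, $\ell(N)-\ell(M)=w(b+1)$.

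Let $Z$ be the core with its bead at $(m,p)$ moved to $(1,p')$. For a column $z$, let $Z^z$ be obtained by moving the bead in column $z$ from row $1-w$ to row $m$. Then $Z^{c-1+we}$ is the last state in the chain of $M$, and $Z^c$ is the first in the chain of $N$. So their lengths differ by $w(b+1)-(m-1)$.

But $Z^z$ is defined for all $z$ from $c$ to $c-1+we$ on the runners of $p$ and $p'$ and on the $b$ intermediate runners. There are $w(b+2)$ such columns, and consecutive ones lie on different runners. This gives a chain of $w(b+2)-1$ switches between the two states, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{positive}]
Let $r=1$, and suppose the block has weight $w$ and is not RoCK. Its core has two columns less than $e$ apart whose charges differ by some $k\leq w-2$. Moving the last bead of the smaller column down $k+1$ rows shows that they form a wall of $\cB^-$. This contradicts Lemma \ref{narrow}.

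Now let $r\geq2$, and suppose $\cB^-$ has more than one state. Lemma \ref{narrow} applies to $\cB$ and to its dual. Call two runners \emph{separated} if, in every switch of $\cB$ involving both, the same one supplies the right-hand column. By \eqref{interval} and Lemma \ref{narrow}, two runners that contain a wall of $\cB^-$ are separated. The same holds for row classes.

We use one further observation. Take a state of weight $\omega+k\delta$, where $k>0$ is the depth, and fix a row. On any runner, push the last bead in this row $k$ steps along that runner. The states so obtained from two runners differ by a switch, whose columns are the original positions of the two beads. In particular, in a block of positive depth any two runners contain a wall.

\emph{Step 1: all runners are separated, and so are all row classes.} If $\cB$ has depth at least two, apply the observation to $\cB^-$. If it has depth one, let $K$ be a component of $\cB^-$. It suffices to show that $K$ meets every runner, and to apply the dual argument to rows.

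Suppose it does not. Use Scopes moves to push the runners meeting $K$ to the right past the others, or to the left. Since there is a wall between the two kinds, one of these processes must stop. We may thus assume that $\cB$ has a wall formed by adjacent columns $p\in K$ and $t$, where the runner of $t$ misses $K$. In sorted coordinates the positive root of a wall is at most $v$, and $v_i=1$ in the gaps bordering $K$. So in the word, $t$ lies between $K$ and $\tau K$, or between $\tau^{-1}K$ and $K$. We treat the first case; the second is again obtained by exchanging beads and zeros. In $\cB^-$, column $t$ is $0$ on the rows of $K$ and $1$ on those of $\tau K$.

Choose $M,N\in\cB^-$ differing by a switch in column $p$ and rows $x<x'$ of $K$, with $M(x,p)=0$ and $N(x',p)=0$. By the dual of Lemma \ref{narrow}, $x'-x>r$. In $M$, move the bead at $(x-r,t)$ to $(x,p)$. In $N$, move the bead at $(x'-r,t)$ to $(x',p)$. We obtain two states of the reduction along $p,t$, which has depth zero by Lemma \ref{narrow}. Their sets $X$ are $X_1\cup\{x-r\}$ and $X_1\cup\{x'-r\}$, where $x\in X_1$. Now $x-r<x<x'-r$, and the congruent rows $x-r$ and $x$ have different marks. This contradicts Lemma \ref{adjacent}(c).

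\emph{Step 2: we have $e=r=2$.} By the observation, one runner supplies the right-hand column of every switch between it and another runner. Each such switch moves a bead of that runner upward. A switch inside that runner preserves the total height of its beads and changes nothing else. A chain of switches inside it cannot close up, by the proof of Lemma \ref{window}. So the states with given entries on that runner form a convex set. After the runner is deleted, this set is an admissible block with $e-1$ runners and fewer states.

Suppose $e\geq3$. If $\cB$ has depth $k\geq2$, take the given entries from a state of weight $\omega+k\delta$. If it has depth one, take them from a state of $\cB^-$ that has a switch in two other runners. The smaller block then has positive depth and is not a wheel, contrary to the induction hypothesis. Thus $e=2$, and dually $r=2$.

\emph{Step 3: the case $e=r=2$.} Let runner $1$ supply right-hand columns and row class $1$ supply lower rows. Write $ji$ for the cell in row class $j$ and runner $i$. A switch is one of the following moves, and each such move that preserves the weight is a switch:
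\begin{itemize}
\item moving a rim hook from cell $j1$ to cell $j2$, or from cell $1i$ to cell $2i$;
\item removing a bead from each of the cells $11,22$ and adding one to each of $12,21$.
\end{itemize}
Group the states into \emph{layers} according to the charges of the cells. Moves of the second kind lead from one layer to the next. The $j$th layer consists of all quadruples of partitions of some total size $k_j$, and it is empty if $k_j<0$. We have $k_{j-1}+k_{j+1}=2k_j-4$, and $\max k_j$ is the depth. Since $\cB^-$ has more than one state, there are consecutive layers of sizes $(k,k')$ with $k,k'\geq1$ or $(k,k')=(2,0)$.

Put $g(\lambda)=|\lambda_{12}|+|\lambda_{21}|+2|\lambda_{22}|$. Moves of one box are covers and connect each layer, so $\ell-g$ is constant on a layer. Let $A$ be the state of the first layer with $(k)$ in cell $22$. Let $B$ be the state of the second with $(1^{k'})$ in cell $11$. Then $A\to B$ is a switch. It is a cover, because $g$ is maximal at $A$ and minimal at $B$. So we may take $\ell=g$ on the first layer and $\ell=2k+1+g$ on the second.

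Removing a bead gives the empty partition only from a single row, and adding a bead gives it only from a single column. Suppose $k\geq2$ and $k'\geq1$. The state with $(k-1,1)$ in cell $22$ has a switch to the state with $(1)$ in cell $22$ and $(1^{k'-1})$ in cell $11$. Every switch out of it leaves cell $22$ nonempty, and so increases $\ell$ by at least $3$. But one of these switches must be a cover, a contradiction. If $k\geq1$ and $k'\geq2$, argue in the same way with the switches into the state with $(2,1^{k'-2})$ in cell $11$.

There remain $(k,k')=(1,1)$ and $(2,0)$. Obtain $A_1$ and $A_2$ from $A$ by moving one box from cell $22$ to cell $21$ or $12$, respectively. Both have a switch to $B$. The switches among $A_1,A,B$ use the same two columns, and those among $A_2,A,B$ use the same two rows. Covers have sign $1$, so $J_{A_1B}=1$ and $J_{A_2B}=-1$. By \eqref{rec}, $D_{A_1B}=1$ and $D_{A_2B}=0$.

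If $(k,k')=(1,1)$, let $C$ be the state of the first layer with $(1)$ in cell $11$. It has switches to $A_1$ and $A_2$, but not to $A$ or $B$. So $3D_{CB}=1$. If $(k,k')=(2,0)$, let $C$ have $(2)$ in cell $12$. Among states with a chain to $B$, it has switches only to $A_2$ and $A$. So $3D_{CB}=\pm1$. Both conclusions contradict admissibility.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The listed blocks are tight by Theorem \ref{thm:length}, Propositions \ref{dec} and \ref{thin}, and \eqref{rock}. Conversely, a tight block is admissible. In depth zero, apply Propositions \ref{finite} and \ref{thin} to its components. In positive depth, apply Propositions \ref{positive} and \ref{thin}.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{The principal block when $c_0$ has denominator $n$} Let $c_0=m/n>0$ in lowest terms, with $n\geq2$. As in \cite{GN}, give a box $b$ of the partition $(n)$ the label $(i,k)$ when $(d_i-i)/r=d_0/r+\mathrm{ct}(b)c_0+k$. Order labels first by $k$ and then by $i$. Read them from left to right, in decreasing order within a box, as $(i_1,k_1),\dots,(i_s,k_s)$.

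\begin{corollary}
If all labels lie in the first box, the principal block is tight. Otherwise it is tight if and only if
\[(i_1,k_1)>(i_2,k_2)>\dots>(i_s,k_s)>(i_1,k_1-m).\]
\end{corollary}

\begin{proof}
The block is a wheel with sorted columns. Its rows are the labels, and larger labels have smaller values. A pair $z,z'$ as in (W) must therefore consist of rows. A column between them is never extreme, since the range contains columns on both sides of it. So (W) says that values increase for all rows $z\prec z'\prec\tau z$ belonging to different boxes. This is vacuous if only one box is labeled. Otherwise it is the displayed condition.
\end{proof}

The second assertion is \cite[Theorem 1.2]{GN}. The arXiv version of that theorem also requires the inequalities when only one box is labeled, and in that case they are not necessary. For instance, take $G(2,1,2)$ with $c_0=1/2$ and $d_0=-d_1=5/2$. The labels $(0,0)$ and $(1,-3)$ both lie in the first box and violate the inequalities. The arrangement is a product of two pairs of points, and the block is tight. The four composition factors of the polynomial representation come from the singular vectors $1$, $x_1^2-x_2^2$, $(x_1x_2)^5$ and $(x_1^2-x_2^2)(x_1x_2)^5$.

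\subsection{Resolutions} In a tight fan or wheel, Theorem \ref{thm:length} and Proposition \ref{dec} give the terms of every minimal BGG resolution. The resolution of $L(\lambda)$ contains one copy of $\Delta(\mu)$ for each vertex $\mu$ of the chamber of $\lambda$. It lies in degree $\rho(\lambda,\mu)$, the number of edges of that chamber at $\mu$ along which $\xi$ decreases. In particular the terms are those read from the graded character, as predicted for type $B_{2n}$ in \cite[Conjecture 1.4]{GN}.

\subsection{A block that is not monotone} The class with row sums $(1,2,1)$ and column sums $(1,2,1)$ is a fan with five states. Neither its row values nor its column values increase along the word, or decrease along it. Nevertheless (F) holds, so it is tight. Changing the column sums to $(2,1,1)$ makes the matrices bad, and the block is no longer tight.

\subsection{Principal blocks in type $A$} The core of $(n)$ is a single row of length less than $e$. For $e\geq3$, two of its runners have last beads less than $e$ apart. For $e=2$, the two last beads are $1$ or $3$ apart. So the principal block of $\OO_{1/e}(S_n)$ is tight exactly when $n<2e$ or $(n,e)=(5,2)$.

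\end{document}
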